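\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Short proofs for b-coloring co-bipartite graphs\\ and tree-cographs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex of a properly colored graph is \emph{dominating} if every color occurs in its closed neighborhood. The \emph{b-chromatic number} $\chi_b(G)$ is the largest number of colors in a proper coloring of $G$ in which each color is carried by a dominating vertex. We give short, self-contained proofs of both parts of the main result of Bonomo, Schaudt, Stein and Valencia-Pabon.
\begin{enumerate}
\item Deciding whether $\chi_b(G)\ge k$ is NP-complete for co-bipartite graphs. The reduction attaches a path of length two to each vertex on one side of a bipartite graph, and then takes the complement.
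\item The b-chromatic number of a tree-cograph can be computed in polynomial time. One recurrence, made of three union identities, covers trees, co-trees, disjoint unions and joins.
\end{enumerate}
\end{abstract}

\section{Introduction}

Write $[t]=\{1,\dots,t\}$, and let $c\colon V(G)\to[t]$ be a proper coloring of a graph $G$. A vertex $v$ is \emph{dominating} if $c(N[v])=[t]$, and $c$ is a \emph{b-coloring with $t$ colors} if each color in $[t]$ appears on a dominating vertex. The largest $t$ for which such a coloring exists is the \emph{b-chromatic number} $\chi_b(G)$.

This parameter goes back to Irving and Manlove~\cite{IM}, who proved that computing it is NP-hard in general and easy on trees. The problem stays hard on bipartite graphs~\cite{KTV} and on chordal graphs~\cite{HSS}, while cographs admit a polynomial-time algorithm~\cite{BDMMV}. Bonomo, Schaudt, Stein and Valencia-Pabon~\cite{BSSV} proved that it is NP-hard on co-bipartite graphs and solvable in polynomial time on tree-cographs. We reprove these two statements as Theorems~\ref{thm:hard} and~\ref{thm:algo}. The only result we assume is the NP-completeness of vertex cover. The separate theorems of~\cite{BSSV} on b-continuity and b-monotonicity are neither used nor reproved here.

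The hardness proof in~\cite{BSSV} translates b-colorings into matchings of the complement and reduces from minimum maximal matching in bipartite graphs~\cite{YG}. It replaces every edge by a gadget with eight new vertices, including two pendant paths. A sequence of exchange arguments then brings an optimal matching into a normal form on all gadgets. The same construction is used in the recent dichotomy of Ahn et al.~\cite{AELMMP}, and we know of no other proof. We keep the translation and the source problem, but leave the edges of the input graph in place. No normal form is needed, because \emph{every} feasible matching of our graph restricts to a maximal matching of the input.

The algorithm in~\cite{BSSV} combines the theory of pivoted trees~\cite{IM}, the b-continuity of chordal graphs, formulas for unions and joins~\cite{BDMMV}, and seven mutually recursive functions for co-trees. Jaffke, Lima and Lokshtanov~\cite{JLL} later gave a uniform algorithm for all graphs of bounded clique-width; see also~\cite{BB}. Their partial solutions select prospective dominating vertices and record the demands that these place on the uncolored part of the graph. This is the closest work to our second proof. We use the same decompositions and the same device of counting colors by type, a device that goes back to~\cite{Wanke,EGW}. The difference is that we guess the colors which a set of vertices sees outside itself, as Bui-Xuan, Telle and Vatshelle~\cite{BTV} do for partitions into a fixed number of classes. Properness and domination are then tested at single vertices, and the selected vertices and their demands disappear. The gain is in the proof only: our polynomial has much higher degree than that of~\cite{BSSV}.

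Section~\ref{sec:match} gives the translation into matchings, and Section~\ref{sec:hard} the reduction. Section~\ref{sec:algo}, which is independent of both, treats tree-cographs.

\section{From b-colorings to matchings}\label{sec:match}

Let $M$ be a matching of a graph $H$. A vertex not covered by $M$ is \emph{exposed}. An \emph{augmenting path} joins two distinct exposed vertices and uses edges outside and inside $M$ alternately. As in~\cite{BSSV}, we call $M$ \emph{strongly maximal} if it has no augmenting path of length one or three. Let $\mu(H)$ and $\sigma(H)$ be the minimum sizes of a maximal and of a strongly maximal matching of $H$, respectively. The following lemma is from~\cite{BSSV}; we include its proof.

\begin{lemma}\label{lem:match}
If $H$ is triangle-free, then $\chi_b(\overline H)=|V(H)|-\sigma(H)$.
\end{lemma}

\begin{proof}
The color classes of a proper coloring of $\overline H$ are cliques of $H$. They are therefore the edges and the exposed vertices of a matching $M$ of $H$. Every matching arises in this way, and the number of classes is $|V(H)|-|M|$.

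A vertex $v$ fails to be dominating exactly when $N_H(v)$ contains a whole class. As $H$ has no triangle, this means that $v$ has an exposed neighbor in $H$. Hence a class $\{v\}$ has no dominating vertex if and only if $v$ is an end of an augmenting path of length one. A class $\{u,v\}$ has none if and only if both $u$ and $v$ have exposed neighbors. Such neighbors are necessarily distinct, so this says that $uv$ is the middle edge of an augmenting path of length three. Thus b-colorings correspond to strongly maximal matchings.
\end{proof}

\section{NP-hardness on co-bipartite graphs}\label{sec:hard}

Let $F$ be a bipartite graph with sides $A$ and $B$. Obtain $F^+$ from $F$ by adding, for each $b\in B$, two new vertices $b',b''$ and the edges $bb'$ and $b'b''$. Then $F^+$ is bipartite, with sides $A\cup\{b':b\in B\}$ and $B\cup\{b'':b\in B\}$. The whole reduction is contained in the next lemma.

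\begin{lemma}\label{lem:pendant}
$\sigma(F^+)=\mu(F)+|B|$.
\end{lemma}

\begin{proof}
Let $M$ be a strongly maximal matching of $F^+$, and put $L=M\cap E(F)$. Each $b'$ is covered by $M$, since $b''$ is a leaf. So $|L|=|M|-|B|$. Suppose that $L$ covers neither end of an edge $ab$ of $F$, where $a\in A$ and $b\in B$. Then $M$ leaves $a$ exposed. Either $b$ is exposed too and $(a,b)$ is augmenting, or $bb'\in M$ and $(a,b,b',b'')$ is augmenting. Both are impossible, so $L$ is maximal in $F$.

Conversely, let $L$ be a maximal matching of $F$. For each $b\in B$, add $b'b''$ if $L$ covers $b$, and add $bb'$ otherwise. The resulting matching has size $|L|+|B|$ and covers every $b$ and every $b'$. An augmenting path has one end on each side of $F^+$. It must therefore join some $a\in A$ to some $b''$, where $L$ covers neither $a$ nor $b$. If its length is at most three, it is $(a,b,b',b'')$. But then $ab$ could be added to $L$, a contradiction.
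\end{proof}

Yannakakis and Gavril~\cite{YG} proved the following. To keep the argument self-contained, we supply a routine reduction from vertex cover~\cite{Karp}.

\begin{proposition}\label{prop:YG}
Given a bipartite graph $F$ and an integer $\ell$, it is NP-hard to decide whether $\mu(F)\le\ell$.
\end{proposition}

\begin{proof}
Let $J$ be a graph with $m$ edges and vertex cover number $\tau$. Put $A=V(J)\cup E(J)$. For each edge $e=uv$ of $J$, put three vertices into $B$: a vertex $e_u$ adjacent to $e$ and $u$, a vertex $e_v$ adjacent to $e$ and $v$, and a leaf $e_*$ adjacent to $e$. We show that the resulting bipartite graph $F$ has $\mu(F)=m+\tau$.

A maximal matching of $F$ covers each $e\in E(J)$, because of $e_*$. So it has size $m+|C|$, where $C$ is the set of vertices of $J$ that it covers. If an edge $e=uv$ had no end in $C$, maximality would force both $e_u$ and $e_v$ to be matched to $e$. Hence $C$ is a vertex cover of $J$.

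Conversely, let $C$ be a minimum vertex cover of $J$. Match each $v\in C$ to $e_v$ for some edge $e$ at $v$. Match each $e\in E(J)$ to $e_u$ if it has a (necessarily unique) end $u\notin C$, and to $e_*$ otherwise. This matching has size $m+\tau$. It is maximal, since it covers all neighbors of the exposed vertices of $A$.
\end{proof}

\begin{theorem}\label{thm:hard}
The problem of deciding whether $\chi_b(G)\ge k$, for a co-bipartite graph $G$ and an integer $k$ given as input, is NP-complete.
\end{theorem}

\begin{proof}
A b-coloring can be checked in polynomial time, so the problem is in NP. Given a bipartite graph $F$ with sides $A$ and $B$, let $G$ be the complement of $F^+$. It has $|A|+3|B|$ vertices, so Lemmas~\ref{lem:match} and~\ref{lem:pendant} give
\[
\chi_b(G)=|A|+2|B|-\mu(F).
\]
Now apply Proposition~\ref{prop:YG}.
\end{proof}

\section{b-coloring tree-cographs}\label{sec:algo}

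The \emph{tree-cographs}~\cite{Tinhofer} form the smallest class that contains all trees and is closed under disjoint union and complementation. Every induced subgraph of a tree-cograph is again one. Indeed, induced subgraphs of trees are disjoint unions of trees, and both operations commute with taking induced subgraphs.

\subsection{Decompositions}

Let $G$ be a graph with vertex set $V$. Divide a set $X\subseteq V$ into \emph{parts}, putting two vertices in the same part when they have the same neighbors outside $X$. A \emph{decomposition} of $G$ is a rooted binary tree whose nodes are subsets of $V$, such that the root is $V$, the leaves are the singletons, and each inner node is the disjoint union of its two children. Its \emph{width} is the largest number of parts of a node. This is the notion underlying Rao's module-width~\cite{Rao}.

\begin{lemma}\label{lem:dec}
A decomposition of width at most two of a tree-cograph $G$ can be found in polynomial time.
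\end{lemma}

\begin{proof}
Complementing $G$ does not change the parts of any set. By the definition of tree-cographs, we may thus assume that $G$ is disconnected or a tree. If it is disconnected, split $V$ into one component and the rest, and recurse on the two induced subgraphs. Their nodes have the same parts in $G$ as in these subgraphs.

If $G$ is a tree, choose a root. Delete an edge from the root to a child, root the detached subtree at that child, and continue in both pieces. In each piece, only the root can have neighbors outside the piece, so there are at most two parts.
\end{proof}

\subsection{Local rules for b-colorings}

Fix a decomposition of $G$ and a number $t$ of colors. Let $X$ be a node with children $Y$ and $Z$. Two facts follow directly from the definition of parts. Each part $Q$ of $Y$ or $Z$ lies in a single part $\widehat Q$ of $X$. Between a part $Q$ of $Y$ and a part $R$ of $Z$, either all edges are present or none is; in the first case we write $Q\sim R$.

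A \emph{state} of a node $X$ is a tuple of subsets of $[t]$, consisting of a set $D_X$ and two sets $I_X(P)$ and $O_X(P)$ for each part $P$ of $X$. A proper coloring $c\colon V\to[t]$ \emph{induces} the state
\begin{gather*}
I_X(P)=c(P),\qquad O_X(P)=c\bigl(N(P)\setminus X\bigr),\\
D_X=\{c(v): v\in X\text{ is dominating}\}.
\end{gather*}
The \emph{rules} at an inner node $X$ with children $Y$ and $Z$ are
\begin{align}
I_X(P)&=\bigcup_{Q\subseteq P}I_Y(Q)\;\cup\bigcup_{R\subseteq P}I_Z(R),\label{eq:I}\\
O_Y(Q)&=O_X(\widehat Q)\;\cup\bigcup_{R\sim Q}I_Z(R),\label{eq:O}\\
D_X&=D_Y\cup D_Z,\label{eq:D}
\end{align}
where $P,Q,R$ range over the parts of $X,Y,Z$, respectively, and \eqref{eq:O} is also imposed with $Y$ and $Z$ interchanged. A leaf has one part, so its state is a triple $(D,I,O)$. The rule there is that $I$ is a singleton disjoint from $O$, and that $D=I$ if $I\cup O=[t]$ and $D=\emptyset$ otherwise.

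\begin{lemma}\label{lem:rules}
An assignment of states to all nodes is induced by a proper coloring $c\colon V\to[t]$ if and only if it obeys all the rules and has $O_V(V)=\emptyset$.
\end{lemma}

\begin{proof}
Induced states satisfy these conditions. In particular, \eqref{eq:O} is obtained by applying $c$ to the identity
\[
N(Q)\setminus Y=\bigl(N(\widehat Q)\setminus X\bigr)\cup\bigcup_{R\sim Q}R .
\]
Conversely, suppose the conditions hold, and let $c(v)$ be the element of the set $I$ at the leaf $\{v\}$. Applying \eqref{eq:I} from the leaves upwards gives $I_X(P)=c(P)$ for all $X$ and $P$. Next, starting from $O_V(V)=\emptyset$ and applying \eqref{eq:O} downwards gives $O_X(P)=c(N(P)\setminus X)$. The rule at the leaf $\{v\}$ now says that $c(v)\notin c(N(v))$, and that $D_{\{v\}}$ is $\{c(v)\}$ or $\emptyset$ according as $v$ is dominating or not. So $c$ is proper, and by \eqref{eq:D} every $D_X$ has its induced value.
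\end{proof}

\subsection{The algorithm}

There are exponentially many states, but only polynomially many up to renaming the colors. The \emph{shape} of a tuple $(S_1,\dots,S_k)$ of subsets of $[t]$ is the list of sizes of the $2^k$ cells of its Venn diagram. Two tuples have the same shape exactly when a permutation of $[t]$ maps one to the other. There are at most $(t+1)^{2^k}$ shapes. For fixed $k$, we can list one tuple of each shape in polynomial time, by choosing cell sizes with sum $t$ and filling the cells with consecutive colors.

\begin{theorem}\label{thm:algo}
There is a polynomial-time algorithm that computes $\chi_b(G)$ for every tree-cograph $G$.
\end{theorem}

\begin{proof}
Take the decomposition of Lemma~\ref{lem:dec}, so that a state consists of at most five sets. It suffices to decide, for each $t\le|V|$, whether $G$ has a b-coloring with $t$ colors.

Call a state of $X$ \emph{feasible} if the nodes below $X$ can be given states so that the rules hold at $X$ and at all these nodes. By Lemma~\ref{lem:rules}, we must decide whether the root has a feasible state with $O_V(V)=\emptyset$ and $D_V=[t]$. This last condition and all the rules are invariant under permutations of $[t]$. Hence feasibility depends only on the shape of a state, and it suffices to compute the feasible shapes at every node.

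We do so from the leaves upwards. At a leaf, we test the rule on one triple of each shape. A state $s_X$ of a node with children $Y$ and $Z$ is feasible if and only if there are feasible states $s_Y$ and $s_Z$ such that \eqref{eq:I}--\eqref{eq:D} hold. Regard $(s_X,s_Y,s_Z)$ as one tuple of at most fifteen sets, and run through one such tuple of each shape. Whenever it satisfies \eqref{eq:I}--\eqref{eq:D} and the shapes of $s_Y$ and $s_Z$ are feasible, record the shape of $s_X$. Every tuple is a permuted copy of one that we examine, so this records exactly the feasible shapes at $X$. There are $2|V|-1$ nodes, and each takes polynomial time.
\end{proof}

The same tables give the dominance vector computed in~\cite{BSSV}. Its entry for $t$ is the largest number of colors that can appear on dominating vertices, which is the largest $|D_V|$ among feasible root states with $O_V(V)=\emptyset$. A coloring attaining it is found by retracing the computation from the root, permuting each chosen tuple to agree with the state already fixed. Finally, on a given decomposition of width $w$ the tuples have at most $6w+3$ sets, so the proof also recovers the running time $|V|^{2^{O(w)}}$ of~\cite{JLL}.

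\end{document}
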